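\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A spreading theorem for activator-inhibitor systems}
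\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study localized solutions of skew-gradient reaction-diffusion systems on $\bbR^n$ with equal diffusivities. Such a system is shown to have a Lyapunov functional in every frame that moves faster than an explicit speed $c_0$. For $n\geq2$, we prove that a bounded solution which invades the stable rest state faster than $c_0$ in one direction does so at the same speed in all directions, and that this speed belongs to a planar traveling wave. No comparison principle, symmetry or small parameter is needed. The result covers gradient systems, for which $c_0=0$. On the line, the leading edge converges to the set of traveling waves, and the constant in $c_0$ is optimal for this. We also show that a fast pulse with nonzero Maslov index can be perturbed so that it accelerates, and that large fragments of the FitzHugh--Nagumo pulse spread in every direction.
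\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Traveling waves are studied because they are expected to describe how a localized disturbance spreads through a medium. For scalar reaction-diffusion equations this expectation is justified by the theorems of Fife and McLeod \cite{FM} on the line and of Aronson and Weinberger \cite{AW} in $\bbR^n$. Both rest on the comparison principle, which activator-inhibitor systems lack. In this paper we prove a spreading theorem of Aronson--Weinberger type for such systems. It holds in every dimension and for all bounded solutions with compactly supported data, provided only that the invasion is faster than an explicit threshold.

Our starting point is the work of Cornwell and Jones \cite{CJ1} on traveling pulses of
\begin{equation}\label{AI}
\begin{aligned}
u_t&=\Delta u+f(u)-\sigma v\\
v_t&=\Delta v+g(v)+\alpha u,
\end{aligned}
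\end{equation}
with $\sigma,\alpha>0$, in one space dimension. They found that the eigenvalue problem preserves an exponentially weighted symplectic form. This let them express the sign of the derivative of the Evans function through the parity of a Maslov index and the integral
\begin{equation}\label{Melnikov}
\int_{-\infty}^\infty e^{cz}\left(\frac{(\hat u')^2}{\sigma}-\frac{(\hat v')^2}{\alpha}\right)dz,
\end{equation}
where $(\hat u,\hat v)$ is the pulse and $c$ its speed. The index was later used to count eigenvalues \cite{Corn} and to prove stability of the fast FitzHugh--Nagumo pulse \cite{CJ2}. These results concern solutions that start near a known wave. The same is true of recent nonlinear results on front selection, such as \cite{ACdR}. We ask what the weighted structure says about solutions that start anywhere.

We work with the skew-gradient systems of Yanagida \cite{Yan}, with equal diffusivities:
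\begin{equation}\label{PDE}
W_t=\Delta W+Q\nabla F(W),\qquad W=(u,v)\in\bbR^k\times\bbR^l,\qquad Q=\begin{pmatrix}I_k&0\\0&-I_l\end{pmatrix},
\end{equation}
where $x\in\bbR^n$ and $W=0$ is a stable rest state. Gradient systems are the case $l=0$. System \eqref{AI} takes this form once $v$ is multiplied by $\sqrt{\sigma/\alpha}$. If $\|F_{uv}\|\leq b$ and $F_{vv}\geq\beta I$, the threshold speed is
\begin{equation}\label{c0}
c_0=2\sqrt{(b-\beta)_+}.
\end{equation}
For \eqref{AI} we have $b=\sqrt{\sigma\alpha}$ and $\beta=-\sup g'$, and for gradient systems $c_0=0$. Speeds above $c_0$ will be called \emph{fast}.

For gradient systems, energy in a moving frame is a known substitute for the comparison principle. Muratov \cite{Mur} used it to study propagation in cylinders. On the line it gives global convergence to fronts, by work of Risler \cite{Ris08}, Gallay and Risler \cite{GR}, Gallay and Joly \cite{GJ}, and Oliver-Bonafoux and Risler \cite{OBR}. In $\bbR^n$, Risler treated radial solutions \cite{RisRad} and solutions that do not invade \cite{RisNo}. The latter paper points out how little is known without radial symmetry. As far as we know, the shape of a general invasion has not been determined even for gradient systems.

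When $l>0$ the energy is indefinite and is not monotone. In \S3 we show that, for $p\in\bbR^n$ with $|p|>c_0$, the corrected energy
\begin{equation}\label{L intro}
\cL_p=\int_{\bbR^n}e^{p\cdot x}\left(\frac{|\nabla u|^2-|\nabla v|^2}{2}-F(W)+\frac{|v_t+p\cdot\nabla v|^2}{|p|^2/4+\beta}\right)dx
\end{equation}
decreases in the frame moving with velocity $p$. Corrections of this kind are known in the frame at rest, under conditions like $\beta>b$ that rule out oscillatory dynamics \cite{CJM,CS}. The weight adds $|p|^2/4$ to the damping of the inhibitor, a gain that was used for the profile equation in \cite{CC15} and for the eigenvalue problem in \cite{Corn}. Because of it, the leading edge behaves like a gradient flow even if the wake is full of spiral waves.

The main result is Theorem \ref{main} in \S5. Let $A(t)$ be the set on which the solution is not small. If $n\geq2$, then either $A(t)$ advances at speed at most $c_0$ in every direction, or
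\begin{equation}\label{shape}
\frac1t\,\mathrm{conv}\,A(t)\longrightarrow\{|x|\leq\bar c\}\quad\text{as }t\to\infty,\qquad \bar c=\sup\{|p|>c_0:\cL_p<0\text{ at some time}\}.
\end{equation}
In the second case, $\bar c$ is the speed of a planar traveling wave. In each direction the leading edge contains a steadily translating profile for a set of times of density one, and a planar one along a sequence of times. The equality of speeds is special to $n\geq2$, since on the line a single pulse can travel to the right while nothing goes to the left. For $n=1$ we prove in \S4 that a fast leading edge converges to the set of traveling waves. An example shows that this fails if \eqref{c0} is multiplied by any constant less than one.

The main difficulty is that $\cL_p$ only sees the part of the solution that is farthest along $p$. Working with one $p$ at a time gives a speed in each direction, but no relation between these speeds. We therefore let $p$ rotate. To keep $\cL_p$ negative while turning, we must lower $|p|$, and the integral \eqref{Melnikov} measures what is gained by doing so. An estimate from convex geometry shows that turning with angular velocity $\omega$ at time $t$ costs speed at an average rate of $\omega^2t\log t$. Since $\int dt/(t\log t)$ diverges, one can make infinitely many revolutions for an arbitrarily small total loss of speed.

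In \S6 we return to the Maslov index. A fast pulse with nonzero index has small perturbations that invade at a strictly larger speed, and the fastest wave has no unstable eigenvalues. In \S7 we apply the results to the FitzHugh--Nagumo system with explicit parameters. We make no claim about the wake, and we do not prove convergence to a single wave.

\section{The Excited Set and Its Envelope}
The following assumptions are in force throughout.
\begin{enumerate}[label=(A\arabic*)]
\item $F\in C^3$, $F(0)=0$, $\nabla F(0)=0$, and the eigenvalues of $QD^2F(0)$ have negative real part.
\item $W$ is a bounded solution of \eqref{PDE} on $\bbR^n\times[0,\infty)$ whose initial value is continuous and compactly supported.
\item $b\geq0$ and $\beta\in\bbR$ satisfy $\|F_{uv}\|\leq b$ and $F_{vv}\geq\beta I$ on the range of $W$. If $l=0$, then $b=\beta=0$.
\end{enumerate}
Since $W$ is bounded, (A3) only names the constants that enter \eqref{c0}.

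\begin{define}
A \textbf{wave} with speed $c>0$ is a bounded solution $\vp\not\equiv0$ of
\begin{equation}\label{ODE}
\vp''+c\vp'+Q\nabla F(\vp)=0,\qquad \vp(+\infty)=0.
\end{equation}
It is a \textbf{pulse} if also $\vp(-\infty)=0$.
\end{define}
Our waves move to the right, opposite to the convention of \cite{CJ1}. The letters $C$ and $\kappa$ denote large and small positive constants. They may depend on $W$ and on a compact interval of fast speeds, but not on time or direction.

Both $W$ and its first derivatives solve linear parabolic systems whose coefficients are bounded, and Lipschitz for $t\geq1/4$. By the interior Schauder estimates, for $t\geq1$ the derivatives $\p_t^i\p_x^jW$ with $2i+|j|\leq3$, as well as $W_{tt}$ and $\nabla^2W_t$, are bounded at $(x,t)$ by
\begin{equation}\label{Schauder}
C\sup\{|W(x',t')|:|x'-x|\leq1,\ t-\tfrac12\leq t'\leq t\}.
\end{equation}
Moreover, $W$ has Gaussian decay in $x$ on bounded time intervals. This justifies the differentiations and integrations by parts below.

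By (A1) there are a positive definite symmetric matrix $P$ and a constant $a_0>0$ such that, with $\rho=(W\cdot PW)^{1/2}$ and $\delta>0$ small,
\begin{equation}\label{kinetic}
W\cdot PQ\nabla F(W)\leq-a_0\rho^2\quad\text{whenever }\rho\leq2\delta.
\end{equation}
Fix any such $\delta$. Since the diffusivities are equal and $W$ is bounded, there is a $C_1$ such that
\begin{equation}\label{sub}
\rho_t-\Delta\rho\leq-a_0\rho+C_1(\rho-\delta)_+\quad\text{where }\rho>0.
\end{equation}

\begin{define}
The \textbf{excited set} is $A(t)=\{x:\rho(x,t)\geq\delta\}$. For a unit vector $\nu$, we put $h(\nu,t)=\sup_{x\in A(t)}x\cdot\nu$, with $\sup\emptyset=-\infty$.
\end{define}

A region that was excited in the past leaves a tail, and we need a set that remembers this. Let $B_0$ be a closed ball containing the support of $W(\cdot,0)$, and let $c_1>0$ be a speed to be chosen later. The \emph{envelope} $K(t)$ is the closed convex hull of the balls of radius $c_1(t-s)$ centered at points $x\in A(s)$, $0\leq s\leq t$, together with the balls of radius $c_1t$ centered in $B_0$. Its support function is
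\begin{equation}\label{H}
H(\nu,t)=\max\Big\{\max_{x\in B_0}x\cdot\nu+c_1t,\ \sup_{0\leq s\leq t}\big[h(\nu,s)+c_1(t-s)\big]\Big\}.
\end{equation}
We write $J=|W|^2+|\nabla W|^2+|\nabla^2W|^2$.

\begin{lemma}\label{envelope}
The sets $A(t)$ and $K(t)$ lie in $\{|x|\leq C(1+t)\}$, and
\begin{align}
h(\nu,t')&\leq h(\nu,t)+C(t'-t)&&\text{for }t'\geq t+1,\label{h growth}\\
H(\nu,t')&\leq H(\nu,t)+C&&\text{for }1\leq t\leq t'\leq t+1,\label{H growth}\\
J(x,t)&\leq Ce^{-2c_1\dist(x,K(t))}&&\text{for }t\geq1.\label{decay}
\end{align}
\end{lemma}

\begin{proof}
Let $B=\sup\rho$ and $\psi(x,s)=B\exp(-(x\cdot\nu-\zeta-(1+C_1)s))$, where $\zeta\in\bbR$. Both $\psi$ and $\psi+\delta e^{-a_0s}$ are supersolutions of \eqref{sub}. The first, with $\zeta=\max_{B_0}|x|$, gives $h(\nu,t)\leq C(1+t)$. The second, with any $\zeta\geq h(\nu,t)$, gives $\rho(x,t+s)\leq\psi(x,s)+\delta e^{-a_0s}$. Thus $\psi(x,s)\geq\delta(1-e^{-a_0})$ for $x\in A(t+s)$ and $s\geq1$, which proves \eqref{h growth}. For $t<s\leq t+1$ we then have $h(\nu,s)\leq h(\nu,s-1)+C\leq H(\nu,t)+C$, and \eqref{H growth} follows.

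Now fix $t$ and $\nu$, and consider the region where $0\leq s\leq t$ and $x\cdot\nu+c_1(t-s)>H(\nu,t)$. It contains no excited points, so $\rho$ is a subsolution of the heat equation there, vanishing at $s=0$. The function $B\exp(-c_1(x\cdot\nu+c_1(t-s)-H(\nu,t)))$ solves the heat equation and equals $B$ on the lateral boundary. Hence $\rho(x,s)\leq Be^{-c_1(x\cdot\nu-H(\nu,t))}$ for all $x$ and all $s\leq t$. Optimizing over $\nu$ and applying \eqref{Schauder} gives \eqref{decay}.
\end{proof}

\section{Skew-Gradient Structure and the Lyapunov Functional}
Let $p=c\nu$, where $|\nu|=1$ and $c>c_0$. Then
\[
m:=\frac{c^2}{4}+\beta>b.
\]
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(e^{p\cdot x}dx)$. The operator $\Delta+p\cdot\nabla$ is symmetric in this space, with $\la(\Delta+p\cdot\nabla)Y,Y\ra=-\|\nabla Y\|^2$. Integrating $(e^{cz}|Y|^2)_z$ gives the Poincar\'e inequality
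\begin{equation}\label{Poincare}
\frac{c^2}{4}\int_\zeta^\infty e^{cz}|Y|^2\,dz\leq\int_\zeta^\infty e^{cz}|Y_z|^2\,dz,\qquad-\infty\leq\zeta<\infty.
\end{equation}
The time derivative of $W$ in the frame moving with velocity $p$ is
\[
V=(V^u,V^v)=W_t+p\cdot\nabla W=\Delta W+p\cdot\nabla W+Q\nabla F(W).
\]
With the energy density $E=\frac12(|\nabla u|^2-|\nabla v|^2)-F(W)$, we define
\begin{equation}\label{functionals}
\cE_p=\int e^{p\cdot x}E\,dx,\qquad \cL_p=\cE_p+\frac{\|V^v\|^2}{m},\qquad\cD_p=\|V\|^2,\qquad\cN_p=\int e^{p\cdot x}J\,dx.
\end{equation}
These are functionals of $W(\cdot,t)$ alone. We drop the subscript when $p$ is clear. The first variation of $\cE$ in a direction $Y$ is
\begin{equation}\label{variation}
d\cE[Y]=-\la QV,Y\ra.
\end{equation}

\begin{theorem}\label{Lyapunov}
For $|p|=c>c_0$ and $t>0$,
\begin{equation}\label{monotone}
\frac{d}{dt}\cL_p\leq c^2\cL_p-\Big(1-\frac bm\Big)\cD_p.
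\end{equation}
\end{theorem}

\begin{proof}
For any rapidly decaying density $q$, we have $(\frac d{dt}-c^2)\int e^{p\cdot x}q=\int e^{p\cdot x}(q_t+p\cdot\nabla q)$. Together with \eqref{variation}, this gives
\begin{equation}\label{dE}
\Big(\frac d{dt}-c^2\Big)\cE=-\la QV,V\ra=-\|V^u\|^2+\|V^v\|^2.
\end{equation}
Next, $V$ solves the linearized equation, so $V^v_t=\Delta V^v-F_{vu}V^u-F_{vv}V^v$. By (A3) and \eqref{Poincare},
\[
\Big(\frac d{dt}-c^2\Big)\|V^v\|^2\leq-2\|\nabla V^v\|^2-2\beta\|V^v\|^2+2b\|V^u\|\|V^v\|\leq-2m\|V^v\|^2+b\,\cD.
\]
Divide by $m$ and add \eqref{dE}.
\end{proof}

In particular, once $\cL_p$ is negative it stays negative. If the initial value is $C^3$, then $\cL_p$ is continuous at $t=0$, so its sign can be tested on the data.

We will also need to differentiate $\cL$ with respect to $p$. Let $\tau\perp\nu$ be a unit vector, and let $\p_\theta=c\,\tau\cdot\nabla_p$ be the derivative as $\nu$ rotates toward $\tau$. Write $W_\xi=\xi\cdot\nabla W$ for a unit vector $\xi$. Given a base point $x_0$, define the moments
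\[
\cS_\parallel=\int e^{p\cdot x}\big((x-x_0)\cdot\nu\big)^2J\,dx,\qquad\cS=\int e^{p\cdot x}|x-x_0|^2J\,dx.
\]

\begin{lemma}\label{identities}
The following hold for $t\geq1$, uniformly in $x_0$, $\tau$ and $\xi$:
\begin{gather}
\cD\leq C\cN,\qquad\cN\leq C(\cD+\|W\|^2),\qquad|\cL|\leq C\sqrt{\cD\cN},\label{basic}\\
\la QW_\xi,W_\xi\ra\geq(1-b/m)\|W_\xi\|^2-C\sqrt{\cD\cN},\qquad\la QW_\nu,W_\nu\ra\geq\kappa\cN-C\cD,\label{positive}\\
\p_c\cL=(x_0\cdot\nu)\cL+c^{-1}\la QW_\nu,W_\nu\ra+O\Big(\sqrt{\cD(\cN+\cS_\parallel)}\Big),\label{dc}\\
\p_\theta\cL=c\,(x_0\cdot\tau)\cL+O\Big(\sqrt{\cD(\cN+\cS)}\Big),\label{dtheta}\\
\|W_\tau\|^2\leq C\sqrt{\cD(\cN+\cS)}.\label{flat}
\end{gather}
\end{lemma}

For a pulse of \eqref{AI}, the quantity $\la QW_\nu,W_\nu\ra$ is a positive multiple of \eqref{Melnikov}. Thus \eqref{dc} identifies that integral with the derivative of the Lyapunov functional with respect to the speed.

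\begin{proof}
The first inequality in \eqref{basic} holds because $|\nabla F(W)|\leq C|W|$. The second is the elliptic estimate for $\Delta+p\cdot\nabla$, which is conjugate to $\Delta-c^2/4$ on unweighted $L^2$.

Put $z=(x-x_0)\cdot\nu$ and $y=(x-x_0)\cdot\tau$. We apply \eqref{variation} with $Y=W_\nu$, $zW_\nu$, $yW_\tau$ and $yW_\nu-zW_\tau$. The corresponding variations of $E$ are $E_\nu$, $zE_\nu+W_\nu\cdot QW_\nu$, $yE_\tau+W_\tau\cdot QW_\tau$ and $yE_\nu-zE_\tau$. Integration by parts yields
\begin{align}
c\,\cE&=\la QV,W_\nu\ra,\label{P1}\\
c\int e^{p\cdot x}zE\,dx&=\la QW_\nu,W_\nu\ra-\cE+\la QV,zW_\nu\ra,\label{P2}\\
\la QW_\tau,W_\tau\ra&=\cE-\la QV,yW_\tau\ra,\label{P3}\\
c\int e^{p\cdot x}yE\,dx&=\la QV,yW_\nu-zW_\tau\ra.\label{P4}
\end{align}
Identity \eqref{P1} gives $|\cE|\leq C\sqrt{\cD\cN}$, which completes \eqref{basic}.

Next, $\p_\xi V^v=(\Delta+p\cdot\nabla)v_\xi-F_{vu}u_\xi-F_{vv}v_\xi$. Pairing with $v_\xi$ and using \eqref{Poincare}, we find
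\[
m\|v_\xi\|^2\leq\frac b2\|W_\xi\|^2+\big|\la V^v,v_{\xi\xi}+(p\cdot\xi)v_\xi\ra\big|\leq\frac b2\|W_\xi\|^2+C\sqrt{\cD\cN}.
\]
Since $\la QW_\xi,W_\xi\ra=\|W_\xi\|^2-2\|v_\xi\|^2$, this is the first part of \eqref{positive}. The second part follows because $\cN\leq C(\cD+\|W_\nu\|^2)$, by \eqref{basic} and \eqref{Poincare}.

Finally, direct differentiation gives
\begin{align*}
\p_c\cL&=(x_0\cdot\nu)\cL+\int e^{p\cdot x}z\Big(E+\frac{|V^v|^2}m\Big)dx+\frac2m\la V^v,v_\nu\ra-\frac{c}{2m^2}\|V^v\|^2,\\
\p_\theta\cL&=c\,(x_0\cdot\tau)\cL+c\int e^{p\cdot x}y\Big(E+\frac{|V^v|^2}m\Big)dx+\frac{2c}m\la V^v,v_\tau\ra.
\end{align*}
Insert \eqref{P2} and \eqref{P4}, and use the Cauchy--Schwarz inequality with $|V|^2\leq CJ$. This proves \eqref{dc} and \eqref{dtheta}. Estimate \eqref{flat} follows from \eqref{P3} and \eqref{positive}.
\end{proof}

\section{Invasion in a Fixed Direction}
As in the gradient case \cite{Mur,OBR}, we read off the speed from the sign of the functional.

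\begin{define}
The \textbf{variational speed} $c_\infty(\nu)$ is the supremum of those $c>c_0$ for which $\cL_{c\nu}(t)<0$ at some $t\geq1$. If there is no such $c$, then $c_\infty(\nu)=c_0$. When $\cL_{c\nu}(t)<0$, the \textbf{variational position} $Z=Z_c(t)$ is defined by $\cL_{c\nu}(t)=-e^{cZ}$.
\end{define}

Negativity of $\cL_p(t)$ is an open condition on $p$. Hence $\cL_{c\nu}(t)<0$ implies $c<c_\infty(\nu)$. For fixed $p$, Theorem \ref{Lyapunov} and \eqref{basic} give
\begin{equation}\label{Z fixed}
Z'\geq c+\kappa\sqrt{\cD/\cN}.
\end{equation}
If $c<2c_1$, then \eqref{decay} and the inequality $\dist(x,K(t))\geq x\cdot\nu-H$ imply
\begin{equation}\label{tail}
e^{p\cdot x}J\leq Ce^{cH-\kappa q(x)},\qquad q(x)=\dist(x,K(t))+(H-x\cdot\nu)_+,
\end{equation}
where $H=H(\nu,t)$. Integrating, and using $|\cL|\leq C\cN$, we obtain for $t\geq2$
\begin{equation}\label{Z upper}
Z\leq H+C\log t,\qquad\text{and}\qquad Z\leq H+C\quad\text{if }n=1.
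\end{equation}

\begin{theorem}\label{direction}
The speed $c_\infty(\nu)$ is bounded uniformly in $\nu$. For every $c>c_\infty(\nu)$, $W\to0$ uniformly on $\{x\cdot\nu\geq ct\}$ as $t\to\infty$. If $c_\infty(\nu)>c_0$, then $h(\nu,t)/t\to c_\infty(\nu)$.
\end{theorem}

\begin{proof}
We suppress $\nu$ and write $z=x\cdot\nu$. Suppose that $\cL_c(t_0)<0$, and take $c_1\in(c/2,c)$. By \eqref{Z fixed} and \eqref{Z upper}, $\liminf H/t\geq c$. On the other hand, \eqref{H} shows that $\limsup H/t\leq\max\{c_1,\limsup h/t\}$. Therefore $c\leq\limsup h/t\leq C$.

For the second claim we compare the dissipation in two frames, an idea taken from \cite{GR}. Let $c_\infty<c_a<c_b$, and let $V_a$ and $V_b$ be the corresponding values of $V$. Both $\cL_{c_a}$ and $\cL_{c_b}$ stay nonnegative, so $\int_1^\infty e^{-c^2t}\cD_c\,dt<\infty$ for $c=c_a,c_b$. On $\{z\geq c_bt\}$, both weights $e^{c(z-ct)}$ are at least $e^{c_a(z-c_bt)}$. Since $(c_b-c_a)W_\nu=V_b-V_a$, inequality \eqref{Poincare} gives
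\[
\int_1^\infty\int_{z\geq c_bt}|W|^2\,dx\,dt\leq C\int_1^\infty\int_{z\geq c_bt}e^{c_a(z-c_bt)}|W_\nu|^2\,dx\,dt<\infty.
\]
As $W$ is Lipschitz for $t\geq1$, it tends to zero uniformly on $\{z\geq c_bt\}$.

Finally, let $c_\infty>c_0$ and $c_1\in(c_\infty/2,c_\infty)$. The two preceding paragraphs show that $H/t\to c_\infty$, and that $h(s)\leq c_\infty s+o(t)$ uniformly for $s\leq2t$. Let $t'=(1+\eta)t$ with $0<\eta<1$. For large $t$ there is an $s\leq t'$ with $h(s)+c_1(t'-s)\geq H(t')-1$. This forces $t'-s=o(t)$ and $h(s)\geq c_\infty t'-o(t)$. By \eqref{h growth}, $h(t)\geq c_\infty t-C\eta t-o(t)$. Now let $\eta\to0$.
\end{proof}

The next lemma reverses \eqref{Z upper}: the variational position keeps up with the envelope.

\begin{lemma}\label{no lag}
Let $\max\{c_0,c_1\}<c_a<c_b$, and suppose that $\cL_{c_a\nu}(t_0)<0$ and $\cL_{c_b\nu}(t_0)<0$ for some $t_0\geq1$. Put $Z^*=\max\{Z_{c_a},Z_{c_b}\}$. Then for $t\geq t_0+1$ and $0\leq s\leq t$,
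\[
Z^*(t)\geq h(\nu,s)+c_a(t-s)-C\qquad\text{and}\qquad Z^*(t)\geq H(\nu,t)-C,
\]
where $C$ may depend on $c_a$, $c_b$, $\nu$ and $t_0$.
\end{lemma}

\begin{proof}
We have $Z^*(t)\geq c_at-C$. This settles the case $s\leq t_0+1$, and it shows that the second inequality follows from the first. So let $s\geq t_0+1$ and $x_1\in A(s)$. Since $W$ is Lipschitz, $|W(x,s')|\geq\kappa$ when $|x-x_1|\leq\kappa$ and $s-\kappa\leq s'\leq s$. With $z=(x-x_1)\cdot\nu$, inequality \eqref{Poincare} gives, at these times,
\[
\kappa\leq\int_{z\geq0}e^{c_az}|W_\nu|^2\,dx\leq C\sum_{c=c_a,c_b}e^{-c\,x_1\cdot\nu}\,\cD_{c\nu}(s').
\]
By \eqref{monotone}, $-\cL_{c\nu}(s)\geq\kappa\int_{s-\kappa}^s\cD_{c\nu}$ for both speeds. Hence $Z^*(s)\geq x_1\cdot\nu-C$, and \eqref{Z fixed} finishes the proof.
\end{proof}

This is enough to describe invasion on the line. The last step of the proof follows the approach of \cite{GJ,OBR}.

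\begin{theorem}\label{line}
Let $n=1$, $\nu=1$ and $c=c_\infty(1)>c_0$. Then $h(t)/t\to c$, and every sequence $t_j\to\infty$ has a subsequence along which $W(h(t_j)+\cdot\,,t_j)$ converges to a wave with speed $c$, in $C^2([-R,\infty))$ for every $R$.
\end{theorem}

\begin{proof}
Take $c_1\in(c/2,c)$, and choose $c_a<c_b$ in $(c_1,c)$ as in Lemma \ref{no lag}. By \eqref{Z upper}, $H(t)\geq h(s)+c_a(t-s)-C$ for all $s\leq t$. Since $c_a>c_1$, any $s$ that comes within $1$ of the supremum in \eqref{H} satisfies $t-s\leq C_2$, for some constant $C_2$ and all large $t$. Applying this at time $t+C_2+1$, we find $s\in[t+1,t+C_2+1]$ with $h(s)\geq H(t)-C$. By \eqref{h growth}, $h(t)\geq H(t)-C$. Therefore
\begin{equation}\label{tight}
J(h(t)+z,t)\leq C\min\{1,e^{-2c_1z}\}.
\end{equation}

It follows that $\ell(c',t)=e^{-c'h(t)}\cL_{c'}(t)$ is Lipschitz in $c'$ near $c$, uniformly for large $t$. We have $\ell(c,t)\geq0$ for all $t\geq1$, whereas $\ell(c',t)$ is eventually negative for values of $c'$ arbitrarily close to $c$. Thus $\ell(c,t)\to0$. Integrating \eqref{monotone} and using $\cL_c(t+1)\geq0$ gives
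\[
e^{-ch(t)}\int_t^{t+1}\cD_c(s)\,ds\leq C\ell(c,t)\to0.
\]
Since $V$ is Lipschitz, $V(h(t)+\cdot\,,t)\to0$ locally uniformly. Subsequential limits exist by \eqref{Schauder} and \eqref{tight}. They solve \eqref{ODE}, and they are nonzero because $h(t)\in A(t)$.
\end{proof}

When $n\geq2$, the most advanced point of $A(t)$ may carry very little of the weighted norm. We therefore look at a point that is typical for the weight. Write $\nabla_\perp$ for the gradient orthogonal to $p$.

\begin{lemma}\label{localize}
Let $t\to\infty$ in an unbounded set, and suppose that $p=p(t)\to c\nu$ with $c>c_0$, that $\cL_p(t)<0$, and that $\cD/\cN\to0$. Then there are points $x(t)\in A(t)$ with $x(t)\cdot p/|p|\geq Z-C\log t$ such that every $C^2_{\rm loc}$ limit point $\Psi$ of $W(x(t)+\cdot\,,t)$ satisfies
\begin{equation}\label{steady}
\Delta\Psi+c\,\nu\cdot\nabla\Psi+Q\nabla F(\Psi)=0,\qquad\Psi\not\equiv0,\qquad\lim_{z\to+\infty}\Psi(x+z\nu)=0\ \text{ for all }x.
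\end{equation}
If also $\|\nabla_\perp W\|^2/\cN\to0$, the points can be chosen so that $\Psi(x)=\vp(x\cdot\nu)$ for a wave $\vp$.
\end{lemma}

\begin{proof}
Let $\cM=\int_{A(t)}e^{p\cdot x}dx$. By \eqref{kinetic}, $\la V,PW\ra\leq-a_0\|\rho\|^2+C\cM$, so $\|W\|^2\leq C(\cD+\cM)$. In view of \eqref{basic}, $\cN\leq C\cM$ for large $t$. Let $\pi$ be the probability measure $\cM^{-1}e^{p\cdot x}dx$ on $A(t)$. For a function $q\geq0$, set
\[
G_q(x')=\int e^{p\cdot x-c|x|/2}\,q(x'+x)\,dx,\qquad\text{so that}\qquad\int G_q\,d\pi\leq\frac C\cN\int e^{p\cdot x}q\,dx.
\]
The right side is bounded for $q=|W|^2$. It tends to zero for $q=|V|^2$, and for $q=|\nabla_\perp W|^2$ under the extra hypothesis. Moreover, $A(t)$ has volume at most $Ct^n$ and $\cM\geq\kappa|\cL|=\kappa e^{|p|Z}$. Hence $\pi\{x\cdot p/|p|<Z-C\log t\}\to0$ if $C$ is large.

By Chebyshev's inequality we can pick $x(t)\in A(t)$ outside this last set so that $G_{|W|^2}(x(t))$ is bounded and $G_{|V|^2}(x(t))\to0$, and likewise for $|\nabla_\perp W|^2$. Any limit point $\Psi$ then solves the equation in \eqref{steady}, has $\Psi(0)\neq0$, and satisfies $\nabla_\perp\Psi=0$ in the second case. By Fatou's lemma, $\Psi$ is square integrable on the cone $\{x\cdot\nu\geq|x|/2\}$. Being Lipschitz, it tends to zero along every ray in the direction $\nu$.
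\end{proof}

\section{The Rotating Frame and Spreading Theorem}
We can now state the main result.

\begin{theorem}\label{main}
Let $n\geq2$ and assume {\rm(A1)--(A3)}. Then $c_\infty(\nu)=\bar c$ is independent of $\nu$, and
\begin{equation}\label{outside}
\lim_{t\to\infty}\ \sup_{|x|\geq ct}|W(x,t)|=0\quad\text{for every }c>\bar c.
\end{equation}
Either $\bar c=c_0$, or all of the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\sup_{|\nu|=1}\dist(\bar ct\nu,A(t))=o(t)$ as $t\to\infty$. In particular, \eqref{shape} holds in the Hausdorff metric.
\item For each $\nu$ there are a set $\mathcal T$ of times of density one and points $x(t)=\bar ct\nu+o(t)$ such that every $C^2_{\rm loc}$ limit point of $W(x(t)+\cdot\,,t)$, as $t\to\infty$ in $\mathcal T$, satisfies \eqref{steady} with $c=\bar c$.
\item For each $\nu$ there are a wave $\vp$ with speed $\bar c$, times $t_j\to\infty$ and points $x_j=\bar ct_j\nu+o(t_j)$ such that $W(x_j+x,t_j)\to\vp(x\cdot\nu)$ in $C^2_{\rm loc}$.
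\end{enumerate}
\end{theorem}

For gradient systems there is no intermediate range of speeds.

\begin{cor}
If $l=0$ and $n\geq2$, then either $W\to0$ uniformly on $\{|x|\geq ct\}$ for every $c>0$, or $t^{-1}\mathrm{conv}\,A(t)$ converges to a ball centered at the origin whose radius is the speed of a wave.
\end{cor}

According to \eqref{dtheta}, the cost of rotating $p$ is governed by the moment $\cS$. The weighted norm lives near a thin cap of $K(t)$, so we need to know how wide such caps are. A single cap can be as wide as $K(t)$ itself. In mean square, however, no convex body is much worse than a ball.

\begin{lemma}\label{caps}
Let $K\subset\{|x|\leq R\}$ be compact and convex, with support function $H$, and let $0<d\leq R$. The caps $K_d(\nu)=\{x\in K:x\cdot\nu\geq H(\nu)-d\}$ satisfy
\[
\int_{S^{n-1}}\big(\diam K_d(\nu)\big)^2\,d\nu\leq C(n)\,dR.
\]
\end{lemma}

\begin{proof}
The squared diameter of a cap is at most $d^2$ plus $n-1$ times the average, over unit vectors $\tau\perp\nu$, of its squared width in the direction $\tau$. That width depends only on the projection of $K$ onto the plane of $\nu$ and $\tau$. The uniform measure on orthonormal pairs is invariant under rotating each pair in its own plane. So it suffices to take $n=2$ and to bound $\int_0^{2\pi}\ell(\theta)^2d\theta$, where $\ell(\theta)$ is the tangential width of the cap with normal angle $\theta$.

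In the plane, $\mu=H''+H$ is a nonnegative measure on the circle, of total mass at most $2\pi R$. For $0<\phi\leq\pi/2$,
\[
\ell(\theta)\sin\phi-2d\leq H(\theta+\phi)+H(\theta-\phi)-2H(\theta)\cos\phi\leq\mu\big((\theta-\phi,\theta+\phi)\big)\sin\phi.
\]
The first inequality comes from testing $H(\theta\pm\phi)$ on the two extreme points of the cap. The second holds because the middle expression equals $\int_{|\theta'-\theta|<\phi}\sin(\phi-|\theta'-\theta|)\,d\mu(\theta')$.

Suppose that $\ell=\ell(\theta)\geq4d$, and choose $\sin\phi=4d/\ell$. Then $4d/\ell\leq\phi\leq2\pi d/\ell$, and the arc $(\theta-\phi,\theta+\phi)$ has measure at least $\ell/2$. It is covered by two half-open dyadic arcs of length in $[2\phi,4\phi)$. One of these, say $I$, has $\mu(I)\geq\ell/4$. Call a dyadic arc \emph{heavy} if $|I|\mu(I)\geq d$. We have found a heavy arc $I$ with $\theta\in3I$ and $\ell\leq8\pi d/|I|$. Consequently,
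\[
\int_0^{2\pi}\ell^2\,d\theta\leq Cd^2+Cd\sum_{I\text{ heavy}}\frac d{|I|}.
\]
There are finitely many heavy arcs, each contains a minimal one, and the minimal ones are disjoint. The sum of $d/|I|$ over all dyadic arcs containing a minimal heavy arc $I_0$ is at most $2d/|I_0|\leq2\mu(I_0)$. The whole sum is therefore at most $4\pi R$.
\end{proof}

Set $\bar c=\sup_\nu c_\infty(\nu)$, and assume for the next two lemmas that $\bar c>c_0$. Fix speeds with
\[
\max\{c_0,\bar c/2\}<c_1<c_2<\bar c<c_3<2c_1,
\]
use $c_1$ in the definition of $K(t)$, and put $M=5/c_2$. For large $t$, define
\[
w(\nu,t)=\log t+\diam\{x\in K(t):x\cdot\nu\geq H(\nu,t)-\log t\}.
\]
This function is measurable, since $K(t)$ is increasing in $t$. By Lemmas \ref{envelope} and \ref{caps},
\begin{equation}\label{w}
\log t\leq w(\nu,t)\leq Ct,\qquad\int_{S^{n-1}}w(\nu,t)^2\,d\nu\leq Ct\log t.
\end{equation}

\begin{lemma}\label{moments}
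Let $t$ be large and suppose that
\begin{equation}\label{bootstrap}
c\in[c_2,c_3],\qquad\cL_{c\nu}(t)<0,\qquad Z\geq H(\nu,t)-(M+1)\log t.
\end{equation}
If $x_0\in K(t)$ and $x_0\cdot\nu=H(\nu,t)$, then $\cS_\parallel\leq C\cN\log^2t$ and $\cS\leq C\cN w(\nu,t)^2$.
\end{lemma}

\begin{proof}
By \eqref{tail}, the region $\{q>M'\log t\}$ contributes at most $Ce^{cH}t^{n+2-\kappa M'/2}$ to either moment. For a large fixed $M'\geq1$, this is at most $e^{cZ}=|\cL|\leq C\cN$.

If $q(x)\leq M'\log t$, then $|(x-x_0)\cdot\nu|\leq M'\log t$. The nearest point $x'\in K(t)$ satisfies $|x-x'|\leq M'\log t$ and $x'\cdot\nu\geq H-M'\log t$. By convexity, $x_0+(x'-x_0)/M'$ lies in the cap of depth $\log t$. Hence $|x-x_0|\leq M'w$.
\end{proof}

Now let
\begin{equation}\label{omega}
\theta(t)=\log\log\log t,\qquad\omega(t)=\theta'(t)=\frac1{t\log t\,\log\log t}.
\end{equation}
The properties that matter are $t\omega\to0$, $\int^\infty\omega\,dt=\infty$ and $\int^\infty\omega^2\,t\log t\,dt<\infty$. An orthonormal pair $(\nu_0,\tau_0)$ determines the rotating direction $\nu(t)=\nu_0\cos\theta(t)+\tau_0\sin\theta(t)$. We call the pair \emph{admissible} if
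\begin{equation}\label{admissible}
\int^\infty\omega(t)^2\,w(\nu(t),t)^2\,dt<\infty.
\end{equation}
If the pair is chosen uniformly at random, then $\nu(t)$ is uniform on the sphere for each $t$. By \eqref{w}, the integral in \eqref{admissible} has finite mean. Thus almost every pair is admissible.

\begin{lemma}\label{rotation}
Let $0<2\eta<\bar c-c_2$. There is a nonempty open set $\mathcal U\subset S^{n-1}$ with the following property. For each admissible pair with $\nu_0\in\mathcal U$, there are a time $T$ and a Lipschitz function $c:[T,\infty)\to[\bar c-2\eta,\bar c]$ such that \eqref{bootstrap} holds along $p(t)=c(t)\nu(t)$ for all $t\geq T$, and
\begin{equation}\label{finite}
\int_T^\infty\min\Big\{\frac{\cD_{p(t)}(t)}{\cN_{p(t)}(t)},\frac1{\log^2t}\Big\}\,dt<\infty.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the path.} By the definition of $\bar c$ and continuity in $p$, there are a time $t_0$, speeds $\bar c-\eta<c_a<c_b<\bar c$ and a nonempty open set $\mathcal U$ such that $\cL_{c_a\nu}(t_0)$ and $\cL_{c_b\nu}(t_0)$ are negative for $\nu\in\mathcal U$. Fix an admissible pair with $\nu_0\in\mathcal U$. Let $T$ be large, with $\theta(T)\in2\pi\bbZ$, so that $\nu(T)=\nu_0$. By Lemma \ref{no lag}, we can choose $c(T)\in\{c_a,c_b\}$ so that
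\begin{equation}\label{start}
Z(T)\geq H(\nu_0,T)-C_0>0,
\end{equation}
with $C_0$ independent of $T$. For $t\geq T$, let $c$ solve
\begin{equation}\label{c ODE}
c'=r_+-r_-,\qquad r_+=\kappa_*\min\Big\{\frac\cD\cN,\frac1{\log^2t}\Big\},\qquad r_-=C_*\,\omega^2w^2.
\end{equation}
Here everything is evaluated at $p=c\nu(t)$ and time $t$, and the constants $\kappa_*\leq1\leq C_*$ will be fixed in Step 2. We have $\cN>0$, because $W(\cdot,t)$ never vanishes identically. The right side of \eqref{c ODE} is bounded, measurable in $t$ and locally Lipschitz in $c$, so there is a Lipschitz solution as long as $c\in[c_2,c_3]$. By \eqref{w} and \eqref{admissible}, for $T$ large,
\begin{equation}\label{r-}
t^{-3}\leq r_-\leq\frac{o(1)}{\log^2t},\qquad\int_T^\infty r_-\,dt\leq\eta.
\end{equation}
In this proof, $o(1)$ tends to zero as $T\to\infty$, uniformly for $t\geq T$.

Let $T'$ be the supremum of the times $t_1$ such that \eqref{bootstrap} holds on $[T,t_1]$. By \eqref{H growth} and the bound on $t\omega$,
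\begin{equation}\label{jump}
H(\nu(t'),t')\leq H(\nu(t),t)+C\quad\text{for }T\leq t\leq t'\leq t+1.
\end{equation}
Together with \eqref{start}, this shows that $T'>T$. On $[T,T')$ we have $c\geq\bar c-2\eta$ by \eqref{r-}, and $c\leq\bar c$ because $\cL<0$. We must prove that $T'=\infty$.

\emph{Step 2: the variational position advances.} At a time $t\in[T,T')$, take $x_0$ as in Lemma \ref{moments} and $\tau=\nu'/\omega$. The derivative of $\cL$ along the path is $\p_t\cL+c'\p_c\cL+\omega\,\p_\theta\cL$, and it also equals $(c'Z+cZ')\cL$. We estimate the three terms by \eqref{monotone}, \eqref{dc}, \eqref{dtheta} and Lemma \ref{moments}. In \eqref{dc} we may replace $x_0\cdot\nu$ by $Z$, since $|x_0\cdot\nu-Z|\leq C\log t$ and $|\cL|\leq C\sqrt{\cD\cN}$. The terms $c'Z\cL$ then cancel. For almost every $t$ we are left with
\begin{align*}
c\,(Z'-c-\omega\,x_0\cdot\tau)\,|\cL|&\geq\kappa\cD-\frac{c'}c\la QW_\nu,W_\nu\ra-C\sqrt{\cD\cN}\,\big(|c'|\log t+\omega w\big)\\
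&\geq\frac\kappa2\cD-\frac{c'}c\la QW_\nu,W_\nu\ra-C\cN\big(|c'|^2\log^2t+\omega^2w^2\big).
\end{align*}
By \eqref{positive} and the trivial bound $\la QW_\nu,W_\nu\ra\leq\cN$, the middle term is at least $r_-(\kappa\cN-C\cD)-Cr_+\cN$. We also have
\[
r_+\cN\leq\kappa_*\cD,\qquad|c'|^2\log^2t\leq2r_++o(1)\,r_-,\qquad\omega^2w^2=r_-/C_*.
\]
Therefore
\[
c\,(Z'-c-\omega\,x_0\cdot\tau)\,|\cL|\geq\Big(\frac\kappa2-C\kappa_*-o(1)\Big)\cD+\Big(\kappa-\frac C{C_*}-o(1)\Big)r_-\cN.
\]
The constants $\kappa$ and $C$ do not depend on $\kappa_*$, $C_*$ or $T$. Fix $\kappa_*$ small and $C_*$ large, and then take $T$ large. Since $|x_0|\,\omega\leq Ct\omega=o(1)$, we conclude that
\begin{equation}\label{Z moving}
Z'\geq c_2-o(1)+\kappa\,t^{-3}\cN e^{-cZ}\quad\text{on }[T,T').
\end{equation}
In particular $Z$ is increasing and positive. Furthermore, if $x\in A(s)$, or if $x\in B_0$ and $s=0$, then $|x|\leq C(1+s)$, and so
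\begin{equation}\label{outrun}
\frac d{dt}\big(Z(t)-x\cdot\nu(t)\big)\geq c_2-o(1)\geq c_1\quad\text{for }\max\{s,T\}\leq t<T'.
\end{equation}

\emph{Step 3: it keeps up with the envelope.} Let $T+1\leq s<T'$ and $x\in A(s)$. We claim that
\begin{equation}\label{catch}
Z(s)\geq x\cdot\nu(s)-M\log s.
\end{equation}
Suppose not. For $s'\in[s-\kappa,s]$ we have $|W(\cdot,s')|\geq\kappa$ on a ball of radius $\kappa$ about $x$, and $|x\cdot\nu(s')-x\cdot\nu(s)|\leq C$. Hence $\cN(s')\geq\kappa e^{c(s')\,x\cdot\nu(s)}$, while $Z(s')<x\cdot\nu(s)-M\log s$. By \eqref{Z moving}, $Z'\geq\kappa s^{c_2M-3}=\kappa s^2$ on this interval. Then $\kappa s^2\leq Z(s)\leq x\cdot\nu(s)\leq Cs$, which is false for large $T$. This proves \eqref{catch}.

Combining \eqref{catch} with \eqref{outrun}, we get
\begin{equation}\label{ahead}
Z(t)\geq x\cdot\nu(t)+c_1(t-s)-M\log t\quad\text{for }\max\{s,T\}\leq t<T'.
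\end{equation}
The same bound holds when $x\in A(s)$ with $s\leq T+1$, or $x\in B_0$ with $s=0$. Indeed, in these cases \eqref{start} and \eqref{H growth} give $Z(T)\geq x\cdot\nu_0+c_1(T-s)-C_0-C$, and we can integrate \eqref{outrun} from $T$. Taking the supremum in \eqref{ahead} over $x$ and $s$ yields
\[
Z(t)\geq H(\nu(t),t)-M\log t\quad\text{on }[T,T').
\]

This improves the last inequality in \eqref{bootstrap} by $\log t$, which exceeds the constant in \eqref{jump} by more than $1$. Also, $c$ stays in a compact subset of $(c_2,c_3)$, and $\cL\leq-1$. If $T'$ were finite, \eqref{bootstrap} would therefore persist beyond $T'$, by the continuity of $c$ and $\cL$. So $T'=\infty$. Finally, \eqref{c ODE} gives $\int_T^\infty r_+\leq\bar c-c(T)+\int_T^\infty r_-\leq2\eta$, which proves \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\bar c<c'<c$, then $\{|x|\geq ct\}$ is covered by finitely many half-spaces $\{x\cdot\nu_i\geq c't\}$. Thus \eqref{outside} follows from Theorem \ref{direction}. If $\bar c=c_0$ there is nothing more to prove, so let $\bar c>c_0$.

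The path in Lemma \ref{rotation} visits every point of its great circle, with $\cL<0$ throughout. Hence $c_\infty\geq\bar c-2\eta$ on that circle. Almost every pair is admissible, so these circles fill a dense subset of the sphere. By Theorem \ref{direction}, $c_\infty(\nu)=\max\{c_0,\limsup h(\nu,t)/t\}$, and the functions $h(\cdot,t)/t$ are uniformly Lipschitz for $t\geq1$. So $c_\infty$ is continuous, and $c_\infty\geq\bar c-2\eta$ everywhere. Letting $\eta\to0$ shows that $c_\infty\equiv\bar c$.

It follows that $h(\nu,t)/t\to\bar c$ uniformly in $\nu$. By \eqref{outside}, $A(t)\subset\{|x|\leq\bar ct+o(t)\}$. Therefore
\begin{equation}\label{pin}
x\in A(t)\ \text{ and }\ x\cdot\nu\geq\bar ct-o(t)\quad\Longrightarrow\quad x=\bar ct\nu+o(t).
\end{equation}
This proves (i).

For (ii), fix $\nu$. If $c\geq c_2$ and $\cL_{c\nu}$ is eventually negative, then \eqref{Z fixed} and \eqref{Z upper} give
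\[
\limsup_{t\to\infty}\frac1t\int_1^t\sqrt{\cD_{c\nu}/\cN_{c\nu}}\,ds\leq C(\bar c-c).
\]
Choose such speeds $c^{(i)}\uparrow\bar c$ and times $T_i\uparrow\infty$ so that, for $c=c^{(i)}$ and $t\geq T_i$, this average is at most $2^{-i}$, $\cL_{c\nu}(t)<0$ and $Z_c(t)\geq(c-2^{-i})t$. Let $p(t)=c^{(i)}\nu$ on $[T_i,T_{i+1})$. The time average of $\sqrt{\cD/\cN}$ along $p(t)$ tends to zero. Hence $\cD/\cN\to0$ along a set of times of density one. Now apply Lemma \ref{localize} and \eqref{pin}.

For (iii), return to a path from Lemma \ref{rotation}. By \eqref{admissible}, \eqref{finite} and the Cauchy--Schwarz inequality,
\[
\int_T^\infty\omega\,\min\Big\{w\sqrt{\cD/\cN},\frac w{\log t}\Big\}\,dt<\infty.
\]
The integral of $\omega$ over the times at which $\nu(t)$ lies in any given arc of the great circle is infinite, and $w/\log t\geq1$. So there are arbitrarily late times at which $\nu(t)$ is in that arc and $w\sqrt{\cD/\cN}$ is as small as we like. By \eqref{flat} and Lemma \ref{moments},
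\[
\|\nabla_\perp W\|^2/\cN\leq Cw\sqrt{\cD/\cN}.
\]
Given $\nu$, let $\eta\to0$ and choose great circles passing closer and closer to $\nu$. We obtain $t_j\to\infty$ and $p_j\to\bar c\nu$ along which $\cL<0$ and $(\cD+\|\nabla_\perp W\|^2)/\cN\to0$. By \eqref{bootstrap}, $Z\geq\bar ct_j-o(t_j)$ as well. Lemma \ref{localize} and \eqref{pin} give (iii) along a subsequence.
\end{proof}

We end this section by showing that the constant in \eqref{c0} cannot be lowered in Theorem \ref{line}, or in parts (ii) and (iii) of Theorem \ref{main}.

\begin{theorem}\label{sharp}
For every $n\geq1$ and $\vartheta<1$, there are $F$, $W$, $b$ and $\beta$ satisfying {\rm(A1)--(A3)} such that $\lim h(\nu,t)/t>\vartheta c_0$ for some $\nu$, but no sequence $W(x_j+\cdot\,,t_j)$ converges in $C^2_{\rm loc}$ to a solution of \eqref{steady}, for any speed or direction.
\end{theorem}

\begin{proof}
Fix $c\in(0,2)$ with $c>2\vartheta$. Since the constant $c^2/4<1$ in \eqref{Poincare} is optimal, there is a $U_0\in C_c^\infty(\bbR^n)$ with $0\leq U_0\leq1$ and $\int e^{c\,x\cdot\nu}(|\nabla U_0|^2-U_0^2)<0$. For $\eta>0$, choose a smooth odd function $f$ with $f'\leq1$, $f'(0)<0$, $f(2)=0$, and $|f(U)-U|\leq\eta$ on $[0,1]$. The solution of $U_t=\Delta U+f(U)$ with initial value $U_0$ stays in $[0,2]$. For small $\eta$ its energy $\cE_{c\nu}$ is initially negative. By Theorem \ref{direction} with $l=0$, it invades at a speed greater than $c$.

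On $\bbR^2=\bbC$, let $G(X)=f(|X|)X/|X|+i\eta X$. Take $k=l=2$ and
\[
F(u,v)=Y\cdot G(X),\qquad X=\frac{u+v}{\sqrt2},\quad Y=\frac{u-v}{\sqrt2}.
\]
Then \eqref{PDE} reads $X_t=\Delta X+G(X)$, $Y_t=\Delta Y+DG(X)^TY$. So (A1) holds, and $X=e^{i\eta t}U$, $Y=0$ is a solution. On $\{Y=0\}$, the matrices $-F_{vv}$ and $F_{uv}$ are the symmetric and antisymmetric parts of $DG$. We may therefore take $\beta=-1$ and $b=\eta$, and then $\vartheta c_0=2\vartheta\sqrt{1+\eta}<c$ for small $\eta$. However, $|W_t+p\cdot\nabla W|\geq\eta|W|$ for every $p$. This inequality passes to limits and excludes \eqref{steady}.
\end{proof}

\section{The Fastest Wave and the Maslov Index}
We now compare different solutions, so we add a global assumption.
\begin{enumerate}[label=(A\arabic*),start=4]
\item The bounds in (A3) hold on all of $\bbR^{k+l}$. All solutions with continuous, compactly supported data are global and bounded. All waves take values in one compact set.
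\end{enumerate}
For a wave $\vp$ with speed $c$, let $L=\p_z^2+c\p_z+QD^2F(\vp)$ act on bounded, uniformly continuous functions. Fix a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Write $x=z\nu+x_\perp$. The \emph{fragment} of size $R$ of a profile $\psi(z)$ is the function $\chi(|z|-R)\chi(|x_\perp|-R)\psi(z)$ on $\bbR^n$.

\begin{theorem}\label{fastest}
Assume {\rm(A1)} and {\rm(A4)}, and let $\vp$ be a wave with speed $c>c_0$.
\begin{enumerate}[label=(\roman*)]
\item For each $c'\in(c_0,c)$, every sufficiently large fragment of $\vp$ generates a solution with $c_\infty(\nu)>c'$.
\item Suppose that $L$ has an eigenvalue $\lambda\neq0$ with $\mathrm{Re}\,\lambda\geq0$, or that $LY=\vp'$ has a bounded solution. Then there are arbitrarily small $Y\in C_c^\infty(\bbR)$ such that large fragments of $\vp+Y$ generate solutions with $c_\infty(\nu)>c$. In particular, there is a wave strictly faster than $\vp$.
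\item There is a wave of maximal speed. It has no nonzero eigenvalue with $\mathrm{Re}\,\lambda\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\mathrm{Re}\,\lambda\geq0$, the spatial eigenvalues at the rest state are $-c/2\pm\sqrt{c^2/4+\lambda-\mu}$, where $\mu$ is an eigenvalue of $QD^2F(0)$. The square root has real part greater than $c/2$. Hence $\vp$, and the bounded solutions mentioned in (ii), are $O(e^{-cz})$ as $z\to+\infty$, together with their derivatives. The calculations of \S3 therefore apply to them.

If a profile $\psi$ with this decay has $\cL_{c'}(\psi)<0$ in one dimension, where $c_0<c'\leq c$, then its large fragments have $\cL_{c'\nu}<0$. Indeed, the cutoff in $z$ changes the one-dimensional functional by $o(1)$. For $n\geq2$, the cylinder $\{|x_\perp|\leq R\}$ then contributes at most $-\kappa R^{n-1}$, and the remainder is $O(R^{n-2})$.

For (i), apply Theorem \ref{Lyapunov} with speed $c'$ to the solution $\vp(x-ct)$, for which $\cL_{c'}(t)=e^{cc't}\cL_{c'}(\vp)$. We get $c'(c-c')\cL_{c'}(\vp)\leq-\kappa(c-c')^2\|\vp'\|^2<0$.

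For (ii), note that $V=0$ for $\vp$ at speed $c$, so $\cL_c(\vp)=0$ by \eqref{P1}. For $Y\in C_c^\infty$ we have
\[
\cL_c(\vp+sY)=s^2\cQ(Y)+o(s^2),\qquad\cQ(Y)=-\tfrac12\la QLY,Y\ra+m^{-1}\|(LY)^v\|^2.
\]
The operator $QL$ is symmetric. So the proof of Theorem \ref{Lyapunov} gives $\frac d{dt}\cQ(Y)\leq-(1-b/m)\|Y_t\|^2$ along solutions of $Y_t=LY$. Under either hypothesis there is a real solution with $\int_0^\infty\|Y_t\|^2dt=\infty$: the real or imaginary part of $e^{\lambda t}Y_0$ in the first case, and $Y_0+t\vp'$ in the second. Thus $\cQ$ takes a negative value on the weighted space $H^2$, and by density on $C_c^\infty$. For such a $Y$ and small $s$, $\cL_c(\vp+sY)<0$. The faster wave is supplied by Theorem \ref{line}.

For (iii), pair \eqref{ODE} with $e^{cz}\vp$. By (A4) and \eqref{Poincare}, $\frac{c^2}4\|\vp\|^2\leq\|\vp'\|^2\leq C\|\vp\|^2$, so the speeds are bounded. By \eqref{sub} and the maximum principle, $\rho$ exceeds $\delta$ somewhere along each wave. Translate the wave so that $\rho(0)=\delta$ and $\rho<\delta$ for $z>0$. The maximum principle then gives $\rho\leq\delta e^{-cz}$ for $z\geq0$. A sequence of such waves whose speeds approach the supremum has a locally uniform limit point, and this is again a wave. The last claim follows from (ii).
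\end{proof}

For a pulse whose Maslov index is defined as in \cite{CJ1,Corn}, Cornwell \cite[Theorem 4.1]{Corn} proved that $|\mathrm{Maslov}(\vp)|$ is at most the number of positive real eigenvalues of $L$, counted with algebraic multiplicity. Theorem \ref{fastest} turns this into a statement about the nonlinear dynamics.

\begin{cor}
Assume {\rm(A1)} and {\rm(A4)}. A fast pulse with nonzero Maslov index has arbitrarily small perturbations, in the supremum norm, whose leading edge converges to a set of strictly faster waves. A fast pulse $\vp$ whose speed is maximal among all waves has Maslov index zero. It is asymptotically stable up to translation if $\ker L=\mathrm{sp}\{\vp'\}$.
\end{cor}

The last assertion holds because the essential spectrum lies in the open left half-plane and, by (ii), the eigenvalue $0$ is algebraically simple; see \cite[\S5.4]{Henry}. Waves of the FitzHugh--Nagumo system were obtained as minimizers in \cite{CC15,CC18}, and \cite{CC18} reports that an index method gives the stability of nondegenerate minimizers.

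\section{Application}
Consider the doubly-diffusive FitzHugh--Nagumo system
\begin{equation}\label{FHN}
\begin{aligned}
u_t&=\Delta u+f(u)-v\\
v_t&=\Delta v+\eps(u-\gamma v),
\end{aligned}
\end{equation}
where $f(u)=u(1-u)(u-a)$, $0<a<1/2$ and $\eps,\gamma>0$. In the variables $(u,\tilde v)=(u,v/\sqrt\eps)$ it has the form \eqref{PDE}, with
\[
F=F_0(u)-\sqrt\eps\,u\tilde v+\tfrac12\eps\gamma\tilde v^2,\qquad F_0(u)=\int_0^uf.
\]
Assumption (A1) holds, $b=\sqrt\eps$ and $\beta=\eps\gamma$. Hence $c_0\leq2\eps^{1/4}$. The function $q=u^2+\tilde v^2$ satisfies $q_t-\Delta q\leq2uf(u)-2\eps\gamma\tilde v^2\leq C-\kappa q$, which gives (A4). Theorems \ref{line} and \ref{main} therefore apply to \emph{all} continuous, compactly supported data and \emph{all} values of $\eps$ and $\gamma$. It remains to see when the fast alternative occurs. Let $c_N=(1-2a)/\sqrt2$ be the speed of the Nagumo front.

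\begin{theorem}\label{FHN thm}
Every solution of \eqref{FHN} with compactly supported data has $c_\infty\leq\max\{c_0,c_N\}$. Conversely, suppose that $c>0$ and
\begin{equation}\label{range}
\eps<\min\left\{\frac{c^4}{16},\ \frac{c^2(1-2a-\sqrt2c)(2-a+\sqrt2c)}{72}\right\}.
\end{equation}
Then there are functions $u_0\in C_c^\infty(\bbR^n)$ with
\begin{equation}\label{criterion}
\int e^{c\,x\cdot\nu}\Big(\tfrac12|\nabla u_0|^2-F_0(u_0)+\frac{4\eps}{c^2}u_0^2\Big)dx<0.
\end{equation}
For $n\geq2$ and any such $u_0$, the solution with initial value $(u_0,0)$ satisfies {\rm(i)--(iii)} of Theorem \ref{main}, with $c<\bar c\leq c_N$.
\end{theorem}

\begin{proof}
Since $V^v=\Delta\tilde v+p\cdot\nabla\tilde v+bu-\beta\tilde v$, inequality \eqref{Poincare} gives
\[
\cE_p(u,\tilde v)-\cE_p(u,0)=\la V^v,\tilde v\ra+\tfrac12\|\nabla\tilde v\|^2+\tfrac\beta2\|\tilde v\|^2\geq-\frac{\|V^v\|^2}{2m}.
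\]
So $\cL_p\geq\cE_p(u,0)$. With $\psi(u)=u(1-u)/\sqrt2$, we have $f=c_N\psi-\psi\psi'$. For $|p|=c_N$, an integration by parts then shows that
\[
\cE_p(u,0)=\tfrac12\|\nabla_\perp u\|^2+\tfrac12\|u_\nu+\psi(u)\|^2\geq0.
\]
For $|p|>c_N$, rescaling $x\cdot\nu$ restores this weight and increases the coefficient of $u_\nu^2$. Hence $\cL_p\geq0$ for all fast $|p|\geq c_N$, which is the upper bound.

Now assume \eqref{range}. The first inequality gives $c>c_0$. Since $m\geq c^2/4$, the integral in \eqref{criterion} is an upper bound for $\cL_{c\nu}(u_0,0)$. It is also the energy of the scalar equation with nonlinearity $f(u)-8\eps u/c^2$. This is again a cubic, and its front has speed
\[
\frac{3\sqrt{(1-a)^2-32\eps/c^2}-(1+a)}{2\sqrt2}.
\]
The second inequality in \eqref{range} says exactly that this number is real and exceeds $c$. By the proof of Theorem \ref{fastest}(i), large fragments of that front satisfy \eqref{criterion}. The conclusion follows from Theorem \ref{main}.
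\end{proof}

For example, if $a=0.1$, then \eqref{range} holds with $c=0.4$ for all $\eps\leq1/800$ and all $\gamma>0$. As $\eps\to0$, one may take $c=c_N-O(\eps)$.

Finally, consider the fast pulse of \cite{CC15,CJ2}. Its speed tends to $c_N$ as $\eps\to0$, so it exceeds $c_0$ for small $\eps$. A large fragment of this pulse in the plane is a broken wave, with a refractory region behind it. On the line it would travel in one direction forever, since the pulse is stable \cite{CJ2}. In the plane, Theorems \ref{main} and \ref{fastest} show that the excitation must turn around and eventually spread backward and sideways exactly as fast as it spreads forward.

\end{document}
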